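\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{The approximability of the burning number lies above $2$\\ and at most at $2.21$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To burn a graph in $b$ rounds is to cover it with one ball of each radius $0,1,\dots,b-1$, and the least such $b$ is called the burning number. For general graphs, the best known polynomial time approximation factor is $2/(1-e^{-2})=2.313\dots$, while factors below $\frac53$ are known to be NP-hard. We improve both bounds. We give a deterministic $2.21$-approximation algorithm, which also allows arbitrary edge lengths. We then show that the natural target of $2$ cannot be reached: for some constant $\delta>0$, a $(2+\delta)$-approximation is NP-hard, even for connected unweighted graphs. This also gives a negative answer to a question of Blauth and Pr\"u{\ss}ner on the non-uniform $k$-center problem.
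\end{abstract}

\section{Introduction}

Suppose that in each round we may ignite one vertex of a graph $G$, while every existing fire advances along each edge by one step. The burning number $b(G)$ is the number of rounds needed to set all of $G$ on fire. Equivalently, writing $B(v,r)$ for the set of vertices within distance $r$ of $v$, it is the least $b$ for which $V(G)=B(v_0,0)\cup\dots\cup B(v_{b-1},b-1)$ for some vertices $v_0,\dots,v_{b-1}$. The second description also makes sense when the edges have lengths. The parameter goes back to Alon \cite{Alon} and to Bonato, Janssen and Roshanbin \cite{BJR}; see \cite{survey} for a survey.

Bessy, Bonato, Janssen, Rautenbach and Roshanbin \cite{Bessy} showed that computing $b(G)$ is NP-hard and gave a $3$-approximation. Martinsson \cite{Mar} and, independently, Lieskovsk\'y, Sgall and Feldmann \cite{LSF} lowered the factor to $2/(1-e^{-2})+\varepsilon$ with randomized algorithms. Lieskovsk\'y \cite{Lie} later matched this deterministically, and to our knowledge no better factor has been obtained. Approximation schemes exist for forests \cite{Mar} and for graphs of bounded treewidth \cite{LS}. In the other direction, the problem is APX-hard \cite{Mondal}. Factors below $\frac53$ are NP-hard for unweighted graphs \cite{Mar}, and factors below $2$ are NP-hard if edge lengths are allowed \cite{LSF}.

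Our first result improves the approximation factor.

\begin{theorem}\label{thm:algo}
There is a deterministic polynomial time algorithm that, given a graph $G$, possibly with edge lengths, covers $G$ with balls of radii $0,1,\dots,r-1$ for some $r\le 2.21\,b(G)$.
\end{theorem}

The proof is given in Section \ref{sec:algo}. It rests on the observation that a fractional cover of $G$ by balls must in particular cover the centers of its own balls. So if we sample some of these balls and enlarge them, they swallow a constant proportion of the fractional cover. We then handle what is left with the greedy strategy of \cite{Mar,LSF}.

The natural next question is whether the factor can be brought down to $2$. This is the optimal factor for the closely related $k$-center problem, and it would match the lower bound of \cite{LSF}. Our second result shows that it cannot, even without edge lengths, unless $\mathrm P=\mathrm{NP}$.

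\begin{theorem}\label{thm:hard}
There is a constant $\delta>0$ such that, given a connected unweighted graph $G$ and an integer $b$, it is NP-hard to distinguish between $b(G)\le b$ and $b(G)>(2+\delta)b$.
\end{theorem}

We prove this in Section \ref{sec:hard}. The constant $\delta$ that comes out of the proof is extremely small, and the exact approximability threshold remains open.

Graph burning is a special case of the non-uniform $k$-center problem of Chakrabarty, Goyal and Krishnaswamy \cite{CGK}. There one is given a finite metric space, radii $r_1\ge\dots\ge r_L$ and budgets $k_1,\dots,k_L$. One seeks the least dilation $\lambda^*$ such that the space can be covered using $k_\ell$ balls of radius $\lambda^* r_\ell$ for each level $\ell$. Following Blauth, N\"obel and Zenklusen \cite{BNZ}, an \emph{$(\alpha,\beta)$-approximation for the smooth version} is a cover in which the balls of level $\ell$ have radius at most $\beta\lambda^*r_\ell$, and at most $\alpha(k_1+\dots+k_\ell)$ balls belong to the first $\ell$ levels, for every $\ell$. Blauth and Pr\"u{\ss}ner \cite{BP} recently gave an $(O_\varepsilon(1),2+\varepsilon)$-approximation, and asked whether a $(1+\varepsilon,2+\varepsilon)$-approximation is possible. For small $\varepsilon$ it is not.

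\begin{corollary}
With $\delta$ as in Theorem \ref{thm:hard}, it is NP-hard to compute a $(2+\delta,2+\delta)$-approximation for smooth non-uniform $k$-center.
\end{corollary}
\begin{proof}
Put $\alpha=2+\delta$. Given $G$ and $b$, take $r_\ell=b-\ell$ and $k_\ell=1$ for $1\le\ell\le b$. If $b(G)\le b$, then $\lambda^*\le1$. List the balls of an $(\alpha,\alpha)$-approximation in order of level. The $i$-th ball has level at least $i/\alpha$, and hence radius at most $\alpha b-i$. Since distances are integers, this cover certifies that $b(G)\le\lfloor\alpha b\rfloor$. If $b(G)>\alpha b$, no such certificate exists.
\end{proof}

\section{Burning the centers first}\label{sec:algo}

Throughout this section we fix $\alpha=2.21$, $\lambda=3/5$ and $L=10^4$. All implicit constants are absolute. We use no property of the distance $d$ in $G$ other than symmetry and the triangle inequality.

We start from the usual linear relaxation for non-uniform $k$-center \cite{CGK}, with the radii rounded to $L$ values. For a positive integer $h$, consider the following system in variables $x_{u,i}\ge0$, where $u\in V=V(G)$ and $i\in[L]=\{1,\dots,L\}$:
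\begin{equation}\label{eq:lp}
\sum_{u\in V}x_{u,i}=h\quad\text{for all }i\in[L],\qquad\qquad
\sum_{i=1}^L\ \sum_{u\in B(v,ih)}x_{u,i}\ge1\quad\text{for all }v\in V.
\end{equation}
We think of $x_{u,i}$ as the weight of the ball $B(u,ih)$. If $b(G)\le Lh$, then \eqref{eq:lp} is feasible: take a cover with radii $0,\dots,Lh-1$ and round the radii $(i-1)h,\dots,ih-1$ up to $ih$. Let $h$ be minimal such that \eqref{eq:lp} is feasible, let $x$ be a solution, and put $b=Lh$. Then
\begin{equation}\label{eq:b}
b<b(G)+L.
\end{equation}

We aim to use at most about $(\alpha-\rho)b$ balls of radius $\rho b$ or more, for each $\rho\in[0,2]$. The first phase of the algorithm will spend about $\lambda\min\{1,2-\rho\}\,b$ of them. What remains for the second phase is $m(\rho)b$, where
\[
m(\rho)=\alpha-\rho-\lambda\min\{1,2-\rho\}.
\]
This function is decreasing, and it interpolates linearly between $m(0)=1.61$, $m(1)=0.61$ and $m(2)=0.21$. Write $m_i=m(2i/L)$ for $i\in[L]$. We measure the difficulty of covering a set $U\subseteq V$ by
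\[
\Phi(U)=\sum_{(u,i)\,:\,B(u,ih)\cap U\neq\emptyset}\frac{x_{u,i}}{m_i}.
\]
The value of $\alpha$ is dictated by the following estimate.

\begin{fact}\label{fact:num}
We have $e^{-\lambda}\,h\sum_{i=1}^L 1/m_i\le 0.999\,b$.
\end{fact}
\begin{proof}
The function $1/m$ is increasing and takes values in $[0,5]$. Hence
\[
\frac1L\sum_{i=1}^L\frac1{m_i}\le\frac5L+\int_0^1\frac{ds}{m(2s)}
=\frac5L+\frac12\ln\frac{161}{61}+\frac54\ln\frac{61}{21}<0.0005+0.4853+1.3330=1.8188 .
\]
On the other hand, $0.999\,e^{3/5}>1.82$.
\end{proof}

We first state the algorithm in randomized form. Put $m_{L+1}=0$ and $f_j=(m_j-m_{j+1})/m_1$. Thus $f=(f_1,\dots,f_L)$ is a probability distribution with $\sum_{j\ge i}f_j=m_i/m_1$.

\medskip
\begin{algorithm}[H]\label{algo}
\SetAlgoLined
\KwData{$G$, and a solution $x$ of \eqref{eq:lp}}
\tcp{Phase 1}
\For{$j=1,\dots,L$}{
 Draw $\lceil\lambda h\rceil$ vertices independently, each equal to $v$ with probability $x_{v,j}/h$\;
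 Place the ball $B(v,jh+b)$ for each vertex $v$ that was drawn\;
}
\tcp{Phase 2}
\While{some vertex $v$ is not yet covered}{
 Draw $j$ from $f$ and place the ball $B(v,2jh)$\;
}
\caption{Two-phase burning}
\end{algorithm}
\medskip

The next two lemmas analyze the two phases and remove the randomness from each.

\begin{lemma}\label{lem:one}
The vertices in Phase 1 can be chosen deterministically in polynomial time so that the set $U$ of vertices left uncovered satisfies $\Phi(U)\le0.999\,b$.
\end{lemma}
\begin{proof}
Call a vertex $u$ \emph{hit} if, for some $j$, a vertex $v$ drawn in iteration $j$ has $d(u,v)\le jh$. In that case $B(u,ih)\subseteq B(v,jh+b)$ for every $i\in[L]$, because $ih\le b$. Therefore
\[
\Phi(U)\le\Psi:=\sum_{u\text{ not hit}}\ \sum_{i=1}^L\frac{x_{u,i}}{m_i}.
\]
Fix $u$ and let $p_j=\sum_{v\in B(u,jh)}x_{v,j}$. By \eqref{eq:lp} we have $p_j\le h$ and $\sum_jp_j\ge1$. So the probability that $u$ is not hit equals
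\[
\prod_{j=1}^L\Bigl(1-\frac{p_j}h\Bigr)^{\lceil\lambda h\rceil}\le\exp\Bigl(-\lambda\sum_jp_j\Bigr)\le e^{-\lambda}.
\]
Fact \ref{fact:num} now gives $\mathbb E\Psi\le 0.999\,b$. The expectation of $\Psi$ given the outcome of any initial segment of the draws is computed by the same product formula. We can therefore fix the draws one at a time without letting it increase.
\end{proof}

Phase 2 is the random greedy algorithm of \cite{Mar,LSF} with a different distribution of radii. We follow the analysis in \cite{Mar}, with the fractional cover $x$ in place of an optimal cover. As $x$ is known to the algorithm, a standard vector balancing step makes this phase deterministic.

\begin{lemma}\label{lem:two}
Suppose that the uncovered set $U$ at the start of Phase 2 satisfies $\Phi(U)\le b$. Then the radii in Phase 2 can be chosen deterministically in polynomial time so that, for each $i\in[L]$, at most $m_i\Phi(U)+O(\sqrt b)$ balls of radius at least $2ih$ are placed in this phase.
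\end{lemma}
\begin{proof}
Consider a step in which the uncovered vertex $v$ is processed. Let $X_i=\sum_{u\in B(v,ih)}x_{u,i}$ and $X=\sum_iX_i$, so that $X\ge1$. Each ball $B(u,ih)$ containing $v$ is counted in the current value of $\Phi$, and it lies inside $B(v,2jh)$ whenever $j\ge i$. Hence choosing $j$ decreases $\Phi$ by at least
\[
g_j:=\frac1X\sum_{i\le j}\frac{X_i}{m_i}\in[0,5].
\]
Moreover,
\[
\sum_jf_jg_j=\frac1X\sum_i\frac{X_i}{m_i}\sum_{j\ge i}f_j=\frac1{m_1}.
\]
Let $e_j\in\mathbb R^L$ be the $j$-th unit vector, and put $z_j=(e_j-f,\;g_j-1/m_1)\in\mathbb R^{L+1}$. Then $\sum_jf_jz_j=0$ and $\|z_j\|_2\le6$.

Let $Z$ be the sum of the vectors $z_j$ chosen in the previous steps. Since $\sum_jf_j\langle Z,z_j\rangle=0$, there is a $j$ with $\langle Z,z_j\rangle\le0$, and this is the $j$ we choose. Each step then increases $\|Z\|_2^2$ by at most $36$. Each step also covers a new vertex, so the phase ends after some number $t\le|V|$ of steps, with $\|Z\|_2\le6\sqrt t$.

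The chosen values $g_j$ add up to at most $\Phi(U)$. The last coordinate of $Z$ therefore gives $t/m_1-6\sqrt t\le\Phi(U)$. It follows that $t=O(b)$, and then that $t\le m_1\Phi(U)+O(\sqrt b)$. By the first $L$ coordinates, the number of steps in which we chose some $j\ge i$ is at most
\[
t\,m_i/m_1+6\sqrt{Lt}\le m_i\Phi(U)+O(\sqrt b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
Compute $h$ and $x$ by linear programming, and run Algorithm \ref{algo} with the choices from Lemmas \ref{lem:one} and \ref{lem:two}. This covers $G$ with balls of radius at most $2b$. For $R\in[0,2b]$, let $N(R)$ be the number of these balls that have radius at least $R$.

At most $\min\{L,\,2L-R/h+1\}$ indices $j$ satisfy $jh+b\ge R$. So Phase 1 contributes at most
\[
\lambda\min\{b,2b-R\}+\lambda h+L
\]
to $N(R)$. For Phase 2, let $i\in[L]$ be minimal with $2ih\ge R$. Then $m_i\le m(R/b)$, so the contribution is at most $0.999\,b\,m(R/b)+O(\sqrt b)$. By definition of $m$ we have $\lambda\min\{b,2b-R\}+b\,m(R/b)=\alpha b-R$. Since $m\ge0.21$ and $\lambda h=6\cdot10^{-5}b$, we obtain
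\begin{equation}\label{eq:count}
N(R)\le\alpha b-R-10^{-4}b+O(\sqrt b).
\end{equation}

If $r$ is an integer with $N(R)\le r-R$ for all $R\in[0,2b]$, then the $i$-th largest radius is at most $r-i$ for every $i$. The balls can then be enlarged to have distinct radii in $\{0,\dots,r-1\}$. By \eqref{eq:count}, once $b$ exceeds an absolute constant $b_0$ we may take $r=\lfloor\alpha(b-L)\rfloor$, which is at most $\alpha\,b(G)$ by \eqref{eq:b}. If $b\le b_0$, then \eqref{eq:count} shows that $b(G)=O(1)$, and exhaustive search finds an optimal cover in polynomial time.
\end{proof}

\begin{remark}
If Phase 1 is omitted, that is, if $\lambda=0$, the requirement $e^{-\lambda}\int_0^1ds/m(2s)<1$ reads $\alpha>2/(1-e^{-2})$, and we recover the factor of \cite{Mar,LSF,Lie}. The exhaustive search serves only to remove an additive constant. Without it, the algorithm returns $r\le2.21\,b(G)+O(1)$.
\end{remark}

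\section{Hardness beyond a factor of two}\label{sec:hard}

We now prove Theorem \ref{thm:hard}. A hypergraph can be encoded in a graph by joining each edge to its vertices by paths of length $r$, so that a vertex cover becomes a cover of the edges by balls of radius $r$. A ball of radius $2r$ placed at an edge then does the work of all vertices of that edge. To limit this effect, we split the vertices into $L$ levels with different values of $r$. For each level, only a few of the available balls will be large enough to exploit it.

Two obstacles remain. First, the vertices that are not chosen must be covered as well, and as Phase 1 of Algorithm \ref{algo} suggests, this must itself be difficult. We arrange this with a second hypergraph. Second, in an unweighted graph the interior of every path must be covered. For $k$-center, Jin, Kirkpatrick, Vassilevska Williams and Wein \cite{JKVW} deal with this by a recursive construction. We use discrete simplices instead.

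\subsection{Two hard covering problems}

A \emph{cover} of a hypergraph is a set of vertices that meets every edge. All edges below are nonempty. The main input is the hardness of vertex cover in $k$-partite hypergraphs, due to Sachdeva and Saket \cite{SS}; see also \cite{GSS}.

\begin{theorem}[{\cite[Section 4]{SS}}]\label{thm:ss}
For each sufficiently large $k$, there is a polynomial time reduction taking a 3-CNF formula to a hypergraph $H$ whose vertex set is divided into $k$ parts of a common size $n$, with at most one vertex of each edge in each part, such that the following holds.
\begin{enumerate}[(i)]
\item If the formula is satisfiable, then $H$ has a cover with at most $2n/k$ vertices in each part.
\item Otherwise, every cover of $H$ has at least $kn/3$ vertices.
\end{enumerate}
\end{theorem}

The hypergraph in \cite{SS} has weighted vertices, and each part contains one dummy vertex that belongs to no minimum cover. We delete the dummy vertices, also from the edges. The parts then have equal weight. It is shown in \cite{SS} that in the satisfiable case there is a cover using at most a fraction $\frac1{k-1}+2\varepsilon$ of each part, and that otherwise every cover uses at least a fraction $\frac{k-1}{2k}-\varepsilon$ of the total weight. The weights are rational with a common denominator of polynomial size, so replacing each vertex by a proportional number of twins gives the form above.

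The second input is a version of the set cover reduction of Lund and Yannakakis \cite{LY} in which all parameters are constant. Edges are counted with multiplicity.

\begin{lemma}\label{lem:J}
For every $K\ge1$ there are positive integers $D,\kappa$, a constant $\gamma>0$, and a polynomial time reduction taking a 3-CNF formula to an integer $N$ and a hypergraph $J$ with exactly $\kappa N$ edges, each of size at most $D$, such that the following holds.
\begin{enumerate}[(i)]
\item If the formula is satisfiable, then $J$ has a cover of size at most $N$.
\item Otherwise, every set of at most $KN$ vertices is disjoint from at least $\gamma\kappa N$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the hardness of label cover, which follows from the PCP theorem and parallel repetition \cite{ALMSS,Raz,Feige}. For each $\eta>0$ there are constant alphabets $\Sigma,\Sigma'$, a constant $\Delta$, and a reduction to a $\Delta$-regular bipartite graph with a map $\pi_{uv}\colon\Sigma\to\Sigma'$ on each edge $uv$, as follows. A labeling $\sigma$ of the left side by $\Sigma$ and the right side by $\Sigma'$ \emph{satisfies} $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than a fraction $\eta$ of them. (The graph in \cite{Feige} is biregular with constant degrees, and cloning vertices makes it regular.)

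Take $\eta=\frac14(8K)^{-2}$, and let $N$ be the number of vertices of this graph. The vertices of $J$ are the pairs consisting of a vertex and a possible label for it. For each edge $uv$ and each $A\subseteq\Sigma'$, let $J$ have the edge
\[
\{(u,a):\pi_{uv}(a)\in A\}\cup\{(v,a'):a'\notin A\}.
\]
Thus we may take $D=|\Sigma|+|\Sigma'|$ and $\kappa=\Delta2^{|\Sigma'|-1}$. A labeling that satisfies all edges is a cover of size $N$, which proves (i).

For (ii), let $Z$ be a set of at most $KN$ vertices of $J$, and let $Z_u$ be the set of labels $a$ with $(u,a)\in Z$. At most $N/8$ vertices $u$ have $|Z_u|>8K$, and they touch at most a quarter of the $\Delta N/2$ edges. Give each $u$ a uniformly random label from $Z_u$, if this set is nonempty. Any remaining edge with $\pi_{uv}(Z_u)\cap Z_v\ne\emptyset$ is satisfied with probability at least $(8K)^{-2}$, so such edges form at most a further quarter of all edges. Hence at least half of all edges $uv$ have $\pi_{uv}(Z_u)\cap Z_v=\emptyset$. For each of them, the edge of $J$ given by $A=Z_v$ is disjoint from $Z$. So $\gamma=2^{-|\Sigma'|-1}$ works.
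\end{proof}

\subsection{The graph}

For a finite nonempty set $I$ and a positive integer $p$, the \emph{simplex} $\mathcal S(I,p)$ is the graph on
\[
\Bigl\{x\in\mathbb Z_{\ge0}^I:\sum_{i\in I}x_i\le p\Bigr\}
\]
in which $x$ and $x'$ are adjacent if $\|x-x'\|_\infty=1$. We call $0$ its \emph{origin} and $pe_i$ its \emph{corner} $i$.

\begin{fact}\label{fact:simplex}
In $\mathcal S(I,p)$, the distance from $x$ to corner $i$ is exactly $p-x_i$.
\end{fact}
\begin{proof}
A step changes $x_i$ by at most $1$. Conversely, if $x_i<p$, we can in one step increase $x_i$ by $1$ and decrease every other positive coordinate by $1$.
\end{proof}

So each corner is within distance $p$ of the whole simplex, although few corners are much closer than $p$ to any given vertex.

We choose the constants in the following order. Let $K=3300$, and let $D,\kappa,\gamma$ be as in Lemma \ref{lem:J}. Put $L=\lceil120/\gamma\rceil$ and $\delta=1/(10\cdot2^L)$. Finally, let $k\ge2100\cdot4^L/\gamma$ be a multiple of $2^{L+1}L\kappa$ for which Theorem \ref{thm:ss} applies.

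Given a formula, compute $H,n$ and $J,N$ as above, and put
\[
w=2\kappa nN,\qquad b=10\cdot2^Lw,\qquad Q=2^{L+1}\kappa n,\qquad r_\ell=b-2^\ell w\quad(0\le\ell\le L).
\]
Note that $\delta b=w$, that $QN=b/10$, and that $0.9b\le r_\ell<b$. The graph $G$ is built in four steps.

\emph{Terminals.} Take disjoint copies $J_1,\dots,J_Q$ of $J$. Their vertices are the \emph{secondary terminals}. Divide the parts of $H$ into \emph{levels} $1,\dots,L$, with $k/L$ parts in each. Assign to every $a\in V(H)$ an index $i(a)\in[Q]$, using each index exactly $kn/Q$ times. For each vertex $a$ of level $\ell$ and each edge $\varphi$ of $J_{i(a)}$, create $2^{\ell-1}L$ \emph{primary terminals} $s$. We call these \emph{copies} of $a$, say that they have level $\ell$, and set $\varphi(s)=\varphi$ and $r(s)=r_\ell$. In total, $a$ has
\begin{equation}\label{eq:copies}
2^{\ell-1}L\kappa N=\frac{2^{\ell-1}Lw}{2n}
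\end{equation}
copies. A \emph{lifted edge} is a set obtained from an edge of $H$ by replacing each of its vertices by one of the copies of that vertex.

\emph{Gadgets.} For each lifted edge $e$, add $3b$ \emph{gadgets}. Each consists of a new simplex $\mathcal S(e,b/2)$, called its \emph{core}, and for each $s\in e$ a new path of length $r(s)-b/2$ from corner $s$ of the core to the terminal $s$, called a \emph{leg}. Let $G_0$ be the graph formed by the primary terminals and the gadgets. The \emph{spider} of $s$ consists of $s$ and all vertices of legs ending at $s$. Distinct spiders are disjoint.

\emph{Outer simplices.} For each primary terminal $s$ and each vertex $z$ in its spider, add a new simplex $\mathcal S(\varphi(s),0.8b)$. Identify its origin with $z$, and identify its corner $t$ with the secondary terminal $t$, for each $t\in\varphi(s)$.

\emph{Hub.} Add one more vertex, the \emph{hub}, and join it to each secondary terminal by a new path of length $b-1$.

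The graph $G$ is connected. It has polynomial size, since $k$ and $D$ are constants.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $b(G)\le b$.
\end{lemma}
\begin{proof}
Take a cover of $H$ as in Theorem \ref{thm:ss}(i). It has at most $2n/L$ vertices of level $\ell$. By \eqref{eq:copies}, these have at most $2^{\ell-1}w=r_{\ell-1}-r_\ell$ copies in total. Place balls with distinct integer radii from $[r_\ell,r_{\ell-1})$ at these copies. Every lifted edge contains a chosen terminal $s$, and by Fact \ref{fact:simplex} the cores of its gadgets lie within distance $r(s)$ of $s$. So all cores are covered.

Next, take a cover of size at most $N$ in each $J_i$. Place balls with distinct integer radii from $[0.8b,0.9b)$ at these at most $QN=b/10$ secondary terminals. Every outer simplex has a chosen corner, and so is covered. This includes all spiders. Finally, a ball of radius $b-1\ge r_0$ at the hub covers the remaining vertices. All the radii used are distinct and less than $b$.
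\end{proof}

\subsection{Unsatisfiable formulas}

We first determine what a single ball can achieve. Write $d_0$ for the distance in $G_0$. A path in $G_0$ between distinct spiders must cross a core from one corner to another, so it has length at least $b/2$. Since legs have length at least $0.4b$, distinct primary terminals are at $d_0$-distance at least $1.3b$.

For $y\in V(G_0)$, put $\bar y=y$. If $y$ is a vertex of an outer simplex other than a corner, let $\bar y$ be the origin of that simplex. For all other vertices, $\bar y$ is undefined. We call $y$ \emph{private} to a gadget if $\bar y$ is a vertex of that gadget other than a terminal. Each vertex is private to at most one gadget.

We say that the ball $B(y,R)$ \emph{selects} a secondary terminal $t$ if $d(y,t)\le0.75b$. It \emph{reaches} a primary terminal $s$ if $\bar y$ is defined and $d_0(\bar y,s)\le R-r(s)$.

\begin{lemma}\label{lem:ball}
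Let $y\in V(G)$ and $R\le2.05b$.
\begin{enumerate}[(i)]
\item The ball $B(y,R)$ selects at most $16$ secondary terminals.
\item It reaches at most $5\cdot2^L+k/L$ primary terminals of level $\ell$, and at most $5\cdot2^L$ of them if $R<2r_\ell-w$.
\item Suppose that it contains the origin $o$ of the core of a gadget of the lifted edge $e$, and that $y$ is not private to this gadget. Then for some $s\in e$, the ball reaches $s$ or selects an element of $\varphi(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A secondary terminal $t$ is at distance at least $0.8b$ from the hub, from $G_0$, and from every other secondary terminal. Suppose that $d(y,t)\le0.75b$. Then either $y$ lies on the path from $t$ to the hub and is not the hub, or $y$ lies in an outer simplex with corner $t$ and is neither its origin nor a corner. In the first case no other terminal is selected. In the second case the shortest path to $t$ stays in this simplex, so $y_t\ge0.05b$ by Fact \ref{fact:simplex}. The coordinates of $y$ add up to at most $0.8b$, so this holds for at most $16$ corners.

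(ii) If $s$ is reached, then $d_0(\bar y,s)\le 2.05b-0.9b<1.3b$. So a shortest path from $\bar y$ to $s$ in $G_0$ contains no other primary terminal. In particular, if $\bar y$ is a primary terminal, then it is the only one that can be reached. Otherwise $\bar y$ lies in a unique gadget, the path stays in this gadget, and $s$ belongs to its lifted edge $e'$.

Let $x=\bar y$ if $\bar y$ is in the core, and otherwise let $x$ be the corner at which the leg containing $\bar y$ starts. At most $(b/2)/w=5\cdot2^L$ terminals $s\in e'$ have $x_s>w$. For any other $s\in e'$, the path passes through $x$, then through corner $s$, and then along the whole leg to $s$. By Fact \ref{fact:simplex}, its length is at least $r(s)-x_s\ge r(s)-w$. So such an $s$ is reached only if $R\ge2r(s)-w$. The claim follows, as $e'$ has at most $k/L$ terminals of level $\ell$.

(iii) Let $P$ be a shortest path from $y$ to $o$. First suppose that $P$ contains no secondary terminal. Once its corners are removed, an outer simplex is attached to the rest of $G$ only at its origin. Hence $\bar y$ is defined, and $P$ passes through $\bar y$ and stays in $G_0$ from then on. Since $y$ is not private to the gadget, $P$ contains a terminal of $e$. After the last such terminal $s$, it traverses a leg and then goes from a corner of the core to $o$. This takes at least $r(s)$ steps, so the ball reaches $s$.

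Otherwise, let $t$ be the last secondary terminal on $P$. After $t$, the path crosses an outer simplex to its origin $z$, which takes at least $0.8b$ steps, and it then stays in $G_0$. The vertex $z$ lies in the spider of some $s$ with $t\in\varphi(s)$. If $s\notin e$, then $P$ must go on to a terminal of $e$, which lies in a different spider, and from there to $o$. Its length would then be at least $0.8b+0.5b+0.9b>R$, which is impossible. Hence $s\in e$. Since $o$ is at $d_0$-distance at least $0.5b$ from every spider, we get $d(y,t)\le R-1.3b\le0.75b$. So $t$ is selected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
In view of Lemma \ref{lem:yes}, it remains to show that $b(G)>(2+\delta)b$ when the formula is unsatisfiable. Suppose instead that $G$ is covered by balls of radii $0,1,\dots,b'-1$, where $b'=(2+\delta)b=2b+w\le2.05b$.

Call a primary terminal $s$ \emph{blocked} if one of these balls reaches $s$ or selects an element of $\varphi(s)$. Every lifted edge has $3b>b'$ gadgets, so one of them has no center of a ball among its private vertices. The origin of its core is covered, so by Lemma \ref{lem:ball}(iii) the lifted edge contains a blocked terminal. Let $C$ be the set of vertices of $H$ all of whose copies are blocked. Then $C$ is a cover of $H$, since an edge disjoint from $C$ could be lifted to terminals that are not blocked. We will show that $|C|<kn/3$, which contradicts Theorem \ref{thm:ss}(ii).

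By Lemma \ref{lem:ball}(i), at most $16b'\le330QN$ secondary terminals are selected. Call an index $i\in[Q]$ \emph{heavy} if more than $KN=3300N$ of them lie in $J_i$. At most $Q/10$ indices are heavy, so at most $kn/10$ vertices $a\in V(H)$ have a heavy index $i(a)$.

Let $C_\ell$ be the set of vertices of level $\ell$ in $C$ whose index is not heavy, and let $a\in C_\ell$. By Lemma \ref{lem:J}(ii), at least a fraction $\gamma$ of the edges of $J_{i(a)}$ contain no selected terminal. The copies of $a$ that correspond to these edges are blocked, so they must be reached. Thus, by \eqref{eq:copies}, at least $|C_\ell|\cdot\gamma2^{\ell-1}Lw/(2n)$ terminals of level $\ell$ are reached.

On the other hand, the number of balls of radius at least $2r_\ell-w$ is
\[
b'-2r_\ell+w=2w+2^{\ell+1}w\le6\cdot2^{\ell-1}w,
\]
and the total number of balls is $b'\le21\cdot2^Lw$. By Lemma \ref{lem:ball}(ii), it follows that
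\[
|C_\ell|\cdot\frac{\gamma2^{\ell-1}Lw}{2n}\le6\cdot2^{\ell-1}w\cdot\frac kL+105\cdot4^Lw,
\qquad\text{so}\qquad
|C_\ell|\le\frac{12kn}{\gamma L^2}+\frac{210\cdot4^Ln}{\gamma L}.
\]
Summing over the $L$ levels and using the choice of $L$ and $k$, we conclude that
\[
|C|\le\frac{kn}{10}+\frac{12kn}{\gamma L}+\frac{210\cdot4^Ln}{\gamma}\le\frac{3kn}{10}<\frac{kn}3.\qedhere
\]
\end{proof}

\begin{remark}
Assuming $\mathrm P\ne\mathrm{NP}$, the infimum of the factors achievable in polynomial time lies in $(2,2.21]$, both with and without edge lengths. We have no reason to think that $2.21$ is the true value, nor do we know whether the two thresholds coincide.
\end{remark}

\end{document}
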